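\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\intq}{\int_Q}
\newcommand{\into}{\int_\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[The entropy equality for heat-conducting fluids]{The entropy equality for weak solutions of the incompressible Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes--Fourier system, entropy equality, parabolic capacity, renormalized solutions, anomalous dissipation}
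\subjclass[2020]{35Q30, 35Q35, 35R06, 76A05}

\begin{abstract}
Let $\Omega$ be the three-dimensional torus or a bounded $C^{1,1}$ domain with Navier slip walls. We consider heat-conducting incompressible flows whose model is
$$
\begin{cases}
u_t+\dv(u\otimes u)-\dv(2\nu(\theta)Du)+\nabla\pi=0,\qquad \dv u=0,\\
\big(\tfrac{|u|^2}{2}+\theta\big)_t+\dv\big((\tfrac{|u|^2}{2}+\theta+\pi)u-2\nu(\theta)(Du)u-\kappa(\theta)\nabla\theta\big)=0,
\end{cases}
$$
with $\nu$ and $\kappa$ bounded between positive constants. The existence theory for large data gives the second law of thermodynamics only as an inequality. We prove that every suitable weak solution satisfies the entropy \emph{equality}, up to the boundary. The same holds for power-law fluids with exponent $\frac95\le p\le3$. The equality for the kinetic energy is neither assumed nor proved. We show instead that its defect is concentrated on a set of zero parabolic capacity and enters the heat equation only at infinite temperature.
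\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$, let $\Omega$ be the flat torus $\mathbb{T}^3$ or a bounded $C^{1,1}$ domain of $\re^3$, and write $Q=(0,T)\times\Omega$. The subject of this paper is the system
\begin{equation}\label{sys}
\begin{cases}
\dv u=0,\\
u_t+\dv(u\otimes u)-\dv S+\nabla\pi=0,\\
\big(\frac{|u|^2}{2}+\theta\big)_t+\dv\big((\frac{|u|^2}{2}+\theta+\pi)u+q-Su\big)=0
\end{cases}
\quad\text{in }Q
\end{equation}
for the velocity $u$, the pressure $\pi$ and the temperature $\theta$ of an incompressible fluid with unit density and specific heat. On $\partial\Omega$, with outer normal $\mathbf n$, we impose
\begin{equation}\label{bc}
u\cdot \mathbf n=0,\qquad (S\mathbf n)_{\rm tan}+\alpha u=0,\qquad q\cdot \mathbf n=0,
\end{equation}
where $\alpha\ge0$. Here $q$ is the heat flux, and the stress $S$ grows like the power $p-1$ of the symmetric gradient $Du$.

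The model case, with $p=2$, is the Navier--Stokes--Fourier system
\begin{equation}\label{newt}
S=2\nu(\theta)Du,\qquad q=-\kappa(\theta)\nabla\theta .
\end{equation}

For smooth solutions the last equation in \eqref{sys} is equivalent both to the heat equation
\begin{equation}\label{heat}
\theta_t+\dv(\theta u)+\dv q=S:\nabla u
\end{equation}
and to the entropy equality
\begin{equation}\label{entr}
(\log\theta)_t+\dv(u\log\theta)+\dv\frac{q}{\theta}=\frac{S:\nabla u}{\theta}-\frac{q\cdot\nabla\theta}{\theta^2}.
\end{equation}
We ask whether \eqref{entr} remains true for weak solutions, or whether they can produce more entropy than viscosity and heat conduction account for.

If $p\ge\frac{11}{5}$, the velocity is an admissible test function in the momentum equation, and \eqref{heat} is a parabolic equation with an $L^1$ datum (see \cite{co}). In this range Abbatiello, Bul\'i\v{c}ek and Kaplick\'y \cite{abk} constructed solutions satisfying \eqref{entr}, for no-slip walls with prescribed temperature. Their motivation was the study of stability, which requires renormalized forms of the heat equation.

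For $p<\frac{11}{5}$, and so in the Newtonian case, the dissipation of approximate solutions is only bounded in $L^1(Q)$, and it may concentrate in the limit (see \cite[Section 3.4]{li} and \cite{na}). Feireisl and M\'alek \cite{fm}, in the periodic case, and Bul\'i\v{c}ek, Feireisl and M\'alek \cite{bfm}, under \eqref{bc}, obtained a general existence theory by working with the total energy. Shear-thinning fluids with $p>\frac95$ were treated in \cite{bmr}. For the \emph{suitable weak solutions} of this theory the second law is an inequality, and \eqref{heat} becomes
\begin{equation}\label{heatmu}
\theta_t+\dv(\theta u)+\dv q=S:\nabla u+\mu
\end{equation}
with a nonnegative measure $\mu$. This measure is the defect in the local balance of kinetic energy, studied by Duchon and Robert \cite{dr}. Whether $\mu=0$ is a well known open problem even for constant viscosity. As far as we know, the available proofs of \eqref{entr} all start from $\mu=0$, and the entropy equality has remained open for $p<\frac{11}{5}$.
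\medskip

We prove that \eqref{entr} holds for every suitable weak solution, whether or not $\mu$ vanishes. The result reaches $p=\frac95$, the smallest exponent for which the energy bounds make the flux $|u|^2u$ in \eqref{sys} integrable.

The guiding idea comes from Petitta's theory of parabolic equations with general measure data \cite{pe}, which builds on \cite{dmop} and \cite{dpp}. A measure carried by a set of zero parabolic capacity acts only at the level $\theta=\infty$. It is absent from the equation of every truncation of $\theta$, and it is recovered from the energy in the strips $\{n<\theta<2n\}$. In \cite{pe} this is shown by splitting each test function with a cut-off of small parabolic norm around the singular set. If $\mu$ is a measure of this kind, its contribution $\mu/\theta$ to the entropy should vanish.

Two facts have to be proved before this idea can be used. The first is that $\mu$ really is concentrated on a set of zero capacity. For constant viscosity, and away from the boundary, this follows from the theorem of Caffarelli, Kohn and Nirenberg \cite{ckn}. We know of no comparable partial regularity result when the viscosity depends on the temperature, and our proof uses none. It rests on a stopping time argument with intrinsic cylinders, as in Kinnunen and Lewis \cite{kl}, and on the weighted means of Giaquinta and Struwe \cite{gs}. The second fact is that a distributional solution of \eqref{heatmu} can be renormalized, although $u$ and $\theta$ are too rough for the commutator lemma of DiPerna and Lions \cite{dl}. Here the positivity of $\theta$ is essential.

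We do not treat no-slip walls, for which an integrable pressure is not available (see, however, Remark \ref{interior}). We also leave aside compressible fluids, where the entropy production is likewise known only to be a measure \cite{fn}.
\medskip

Sections \ref{s2} and \ref{s3} collect the facts on capacity and the assumptions that we need. Section \ref{s4} contains the definition of suitable weak solution and the main results. In Section \ref{s5} we estimate $\mu$ on small cylinders, and in Section \ref{s6} we deduce that $\mu$ is singular with respect to capacity. The entropy equality is proved in Section \ref{s7}. Section \ref{s8} gives two consequences: strong convergence of truncates, and a criterion for the energy equality in terms of the temperature.

\section{About capacity and cylinders}\label{s2}

We write $\capa$ for the thermal capacity in $\re\times\re^3$ (see \cite{wa}), computed in local charts on the torus. Inside $Q$ its null sets are those of the parabolic $2$-capacity of \cite{dpp} and \cite{pe} (see \cite{pi}). We only use that it is monotone and countably subadditive, and that
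$$\capa\big([t-r^2,t+r^2]\times\overline{B_r(x)}\big)=cr^3 .$$
For a Lipschitz function $\psi$ we put
$$
[\psi]=\|\psi\|_{L^1(Q)}+\|\psi_t\|_{L^1(Q)}+\|\nabla\psi\|^2_{L^2(Q)} .
$$
Functions $0\le\psi\le1$ with small $[\psi]$ will play the role of the cut-offs in \cite[Lemma 7.2]{pe}.

Given $p$, a number $\lambda\ge1$ and a point $z_0=(t_0,x_0)$, define
$$
Q_r^\lambda(z_0)=(t_0-\tau,t_0+\tau)\times B_r(x_0),\qquad \tau=\lambda^{2-p}r^2 .
$$
For fixed $\lambda$ these are the balls of a metric, and $|Q_r^\lambda|=c\lambda^{2-p}r^5$. The following standard facts therefore hold, with constants independent of $\lambda$ (see \cite[Chapters 1 and 2]{he}).
\begin{itemize}
\item[(a)] Every family of cylinders with bounded radii has a countable disjoint subfamily $Q^\lambda_{r_i}(z_i)$ such that the $Q^\lambda_{5r_i}(z_i)$ cover the union of the family.
\item[(b)] If $0\le f\in L^1$ and $L>0$, the union of the cylinders on which the mean of $f$ exceeds $L$ has measure at most $CL^{-1}\int_{\{f>L/2\}}f$.
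\item[(c)] The Lebesgue differentiation theorem holds for these cylinders, and the Lebesgue points do not depend on $\lambda$.
\item[(d)] If $\mu$ is singular with respect to Lebesgue measure, then for $\mu$-almost every $z$ we have $\limsup_{r\to0}\mu(Q_r^\lambda(z))/|Q_r^\lambda|=\infty$.
\end{itemize}
To see (d), apply (a) inside an open set of small Lebesgue measure which carries $\mu$.

\begin{lemma}\label{cut}
Let $U$ be a finite union of cylinders $Q_i=Q^\lambda_{r_i}(z_i)$ with $r_i\le1$. There is a Lipschitz function $0\le\psi\le1$, equal to $1$ on $U$, such that
$$
\capa(U)+[\psi]\le C(1+\lambda^{p-2})\sum_i r_i^{-2}|Q_i| .
$$
\end{lemma}
\begin{proof}
Put $\tau_i=\lambda^{2-p}r_i^2$. Cutting $Q_i$ into pieces of duration $2r_i^2$ gives
$$\capa(Q_i)\le C(r_i^3+r_i\tau_i)\le C(\tau_i^{-1}+r_i^{-2})|Q_i|.$$
Take $0\le\psi_i\le1$ equal to $1$ on $Q_i$ and to $0$ outside $Q^\lambda_{2r_i}(z_i)$, with $|\nabla\psi_i|\le C/r_i$ and $|(\psi_i)_t|\le C/\tau_i$. Then $\psi=\max_i\psi_i$ satisfies $[\psi]\le\sum_i[\psi_i]$, and the estimate follows.
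\end{proof}

\section{General assumptions}\label{s3}

Throughout the paper $\frac95\le p\le3$ and $p'=\frac{p}{p-1}$. The upper bound is harmless, since the difficulty lies below $\frac{11}{5}$. On the torus all boundary terms and conditions are to be omitted. We abbreviate $L^a(0,T;X(\Omega))$ as $L^aX$, and we assume
\begin{gather}
u\in L^\infty L^2\cap L^pW^{1,p},\qquad \dv u=0,\qquad u\cdot\mathbf n=0\ \text{ on }\partial\Omega,\label{a1}\\
S=S^{\top}\in L^{p'}(Q),\qquad \pi\in L^{3/2}(Q),\label{a2}\\
\theta\ge\theta_*>0,\qquad\theta\in L^\infty L^1,\qquad \theta^{4/9}\in L^2H^1,\qquad |q|\le\kappa^*|\nabla\theta|,\label{a3}
\end{gather}
where $\theta_*$ and $\kappa^*$ are constants and $q$ is measurable. No constitutive relation is required. In particular the viscosity and the conductivity may depend on $t$, $x$, $\theta$ and $\pi$ in any bounded measurable way.

H\"older's inequality gives, for any function $W$ and any $0\le\zeta\le1$,
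\begin{equation}\label{interp}
\begin{aligned}
\|\zeta^{1/2}W\|_{L^3L^3}&\le\|\zeta W\|_{L^\infty L^2}^{2/5}\,\|W\|_{L^{9/5}L^{9/2}}^{3/5},\\
\|\zeta W\|_{L^9L^{9/4}}&\le\|\zeta W\|_{L^\infty L^2}^{4/5}\,\|W\|_{L^{9/5}L^{9/2}}^{1/5}.
\end{aligned}
\end{equation}
Since $W^{1,9/5}\subset L^{9/2}$, we obtain $u\in L^3(Q)$ and $(u\cdot\nabla)u\in L^{9/8}(Q)$. Moreover
$$\into\theta^{14/9}\le\|\theta^{4/9}\|_{L^6}^2\|\theta\|_{L^1}^{2/3},\qquad |\nabla\theta|=\tfrac94\theta^{5/9}|\nabla\theta^{4/9}|.$$
Hence $\theta u$, $\nabla\theta$ and $q$ are integrable, and $\nabla\log\theta\in L^2(Q)$.

On the boundary we have $W^{1,p}(\Omega)\subset L^3(\partial\Omega)$. The trace inequality in $W^{1,1}$, applied to $|u|^{3/2}$, gives $\|u\|^{3/2}_{L^{3/2}(\partial\Omega)}\le C\|u\|_{L^2}^{1/2}\|u\|_{W^{1,p}}$. As $\frac{3p}{2}\ge p'$, it follows that
\begin{equation}\label{trace}
u\in L^{p'}(0,T;L^{3/2}(\partial\Omega)),
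\end{equation}
and that $\varphi\mapsto\int_0^T\!\!\int_{\partial\Omega}u\cdot\varphi$ is a bounded functional on $L^pW^{1,p}$.

\section{Definition of suitable weak solution and main result}\label{s4}

Let $\TT$ be the space of Lipschitz functions on $[0,T]\times\overline\Omega$ which vanish for $t$ close to $0$ and to $T$. They need not vanish on $\partial\Omega$.

\begin{definition}\label{def}
Assume \eqref{a1}--\eqref{a3}. We call $(u,\pi,\theta,S,q)$ a \emph{suitable weak solution} of \eqref{sys}--\eqref{bc} if the following three conditions hold. For every $\varphi\in W^{1,3}(Q;\re^3)$ which is tangent to $\partial\Omega$ and vanishes for $t$ close to $0$ and $T$,
\begin{equation}\label{mom}
\intq\big(u\cdot\varphi_t+u\otimes u:\nabla\varphi+\pi\dv\varphi-S:\nabla\varphi\big)=\alpha\int_0^T\!\!\int_{\partial\Omega}u\cdot\varphi .
\end{equation}
For every $\phi\in\TT$,
\begin{equation}\label{tot}
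\intq\Big(\big(\tfrac{|u|^2}{2}+\theta\big)(\phi_t+u\cdot\nabla\phi)+(\pi u+q-Su)\cdot\nabla\phi\Big)=\alpha\int_0^T\!\!\int_{\partial\Omega}|u|^2\phi .
\end{equation}
For every nonnegative $\phi\in\TT$,
\begin{equation}\label{ineq}
-\intq\big(\theta\phi_t+(\theta u+q)\cdot\nabla\phi\big)\ge\intq\phi\,S:\nabla u .
\end{equation}
\end{definition}

\begin{remark}\label{exist}
We recall the existence theorem of \cite{fm} and \cite{bfm}. Let $\nu$ and $\kappa$ be continuous and bounded between positive constants. Let $u_0\in L^2(\Omega)$ be divergence free and tangent to $\partial\Omega$, and let $\theta_0\in L^1(\Omega)$ have a positive infimum. Then there is a suitable weak solution with $p=2$ which obeys \eqref{newt} and takes the initial values $(u_0,\theta_0)$. The bound on $\theta^{4/9}$ in \eqref{a3} is an instance of the basic temperature estimate of that construction, which controls $\theta^\gamma$ in $L^2H^1$ for every $0<\gamma<\frac12$.
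\end{remark}

The definition has an immediate consequence.

\begin{proposition}\label{defmu}
For every suitable weak solution there is a nonnegative Radon measure $\mu$ on $(0,T)\times\overline\Omega$ such that, for all $\phi\in\TT$,
\begin{align}
\int\phi\,d\mu&=-\intq\big(\theta\phi_t+(\theta u+q)\cdot\nabla\phi+\phi\,S:\nabla u\big)\label{mu1}\\
&=\intq\Big(\tfrac{|u|^2}{2}(\phi_t+u\cdot\nabla\phi)+\pi u\cdot\nabla\phi-S:\nabla(\phi u)\Big)-\alpha\int_0^T\!\!\int_{\partial\Omega}|u|^2\phi .\label{mu2}
\end{align}
\end{proposition}
\begin{proof}
By \eqref{ineq} the right hand side of \eqref{mu1} is a positive functional on $\TT$, so it is represented by a measure. Inserting \eqref{tot} gives \eqref{mu2}.
\end{proof}

We call $\mu$ the \emph{dissipation measure}. For $\beta\in W^{2,\infty}(0,\infty)$ with $\beta'(s)=0$ for large $s$, and for $\phi\in\TT$, set
\begin{multline}\label{defR}
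\RR_\beta(\phi)=-\intq\Big(\beta(\theta)(\phi_t+u\cdot\nabla\phi)+\beta'(\theta)q\cdot\nabla\phi\Big)\\
-\intq\phi\Big(\beta''(\theta)q\cdot\nabla\theta+\beta'(\theta)S:\nabla u\Big).
\end{multline}
This is the error in the equation obtained by formally multiplying \eqref{heat} by $\beta'(\theta)$. We can now state our main result.

\begin{theorem}\label{main}
Let $\frac95\le p\le3$. Every suitable weak solution satisfies the entropy equality: for all $\phi\in\TT$,
\begin{equation}\label{EE}
-\intq\Big(\log\theta\,(\phi_t+u\cdot\nabla\phi)+\frac q\theta\cdot\nabla\phi\Big)=\intq\phi\Big(\frac{S:\nabla u}{\theta}-\frac{q\cdot\nabla\theta}{\theta^2}\Big).
\end{equation}
Moreover $\RR_\beta=0$ for every $\beta$ as above, and
\begin{equation}\label{rec}
\int\phi\,d\mu=\lim_{n\to\infty}\frac1n\int_{\{n<\theta<2n\}}(-q\cdot\nabla\theta)\,\phi\qquad\text{for all }\phi\in\TT .
\end{equation}
\end{theorem}

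The last two assertions say that $\theta$ is a renormalized solution of \eqref{heatmu} in the sense of \cite[Definition 4.1]{pe}, adapted to the drift and to the boundary condition, and that $\mu$ is the singular part of its datum.

By Remark \ref{exist}, the Navier--Stokes--Fourier system thus has a global weak solution satisfying \eqref{EE} for all data of finite energy with temperature bounded away from zero. Test functions depending only on $t$ give, for almost all $t_1<t_2$,
$$
\into\log\theta(t_2)-\into\log\theta(t_1)=\int_{t_1}^{t_2}\!\!\into\Big(\frac{2\nu(\theta)|Du|^2}{\theta}+\frac{\kappa(\theta)|\nabla\theta|^2}{\theta^2}\Big).
$$

The main ingredient is the following theorem. Its proof uses only \eqref{a1}, \eqref{a2}, \eqref{mom} and \eqref{mu2}, so it does not involve the temperature.

\begin{theorem}\label{conc}
The dissipation measure $\mu$ is concentrated on a set of zero capacity. Moreover, for every compact interval $J\subset(0,T)$ and every $\delta>0$ there is a Lipschitz function $0\le\psi_\delta\le1$ such that
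\begin{equation}\label{psid}
[\psi_\delta]\le\delta,\qquad\int_{J\times\overline\Omega}(1-\psi_\delta)\,d\mu\le\delta .
\end{equation}
\end{theorem}

\section{Splitting the pressure; basic local estimates}\label{s5}

We first separate the convective part of the pressure, in the usual way, and merge the rest of it with the stress and the friction.

\begin{lemma}\label{split}
There exist $P\in L^{3/2}(Q)$ with $\nabla P\in L^{9/8}(Q)$, a matrix field $Z\in L^{p'}(Q)$ and a vector field $g\in L^{p'}(Q)$ such that, for all $\varphi$ as in \eqref{mom} and all $\phi\in\TT$,
\begin{gather}
\intq\big(u\cdot\varphi_t+u\otimes u:\nabla\varphi+P\dv\varphi-Z:\nabla\varphi-g\cdot\varphi\big)=0,\label{mom2}\\
\int\phi\,d\mu=\intq\Big(\tfrac{|u|^2}{2}(\phi_t+u\cdot\nabla\phi)+Pu\cdot\nabla\phi-Z:\nabla(\phi u)-\phi\,g\cdot u\Big).\label{mu3}
\end{gather}
\end{lemma}
\begin{proof}
By the Helmholtz decomposition of $L^{9/8}(\Omega)$ (see \cite{ss}), for almost every $t$ there is a unique $P(t)\in W^{1,9/8}(\Omega)$, with the same mean as $\pi(t)$, such that
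$$
\into\nabla P\cdot\nabla h=-\into(u\cdot\nabla)u\cdot\nabla h\qquad\text{for all }h\in W^{1,9}(\Omega).
$$
It satisfies $\|\nabla P\|_{L^{9/8}}\le C\|(u\cdot\nabla)u\|_{L^{9/8}}$. Put $\pi_1=\pi-P$.

Take $\varphi=\chi(t)\nabla h$ in \eqref{mom}, where $h\in W^{2,9}(\Omega)$ and $\partial_{\mathbf n}h=0$. The term with $\varphi_t$ vanishes. So, for almost every $t$ and all such $h$,
$$
\into\pi_1\Delta h=\into S:\nabla^2h+\alpha\int_{\partial\Omega}u\cdot\nabla h .
$$
In a $C^{1,1}$ domain, the Neumann problem $\Delta h=f$ with $f$ bounded and of mean zero has a solution in $W^{2,9}$, and $\|\nabla h\|_{W^{1,p}}\le C\|f\|_{L^p}$ (see \cite[Chapter 2]{gr}). By duality and \eqref{trace}, $\pi_1\in L^{p'}(Q)$. Since $p'\ge\frac32$, also $P\in L^{3/2}(Q)$.

The functional
$$
\varphi\mapsto\intq(S:\nabla\varphi-\pi_1\dv\varphi)+\alpha\int_0^T\!\!\int_{\partial\Omega}u\cdot\varphi
$$
is bounded on $L^pW^{1,p}$. By the Hahn--Banach theorem it equals $\intq(Z:\nabla\varphi+g\cdot\varphi)$ for some $Z,g\in L^{p'}(Q)$. This gives \eqref{mom2}. Applying the same representation to $\varphi=\phi u$ turns \eqref{mu2} into \eqref{mu3}.
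\end{proof}

Next we subtract a local mean from $u$. Fix a small $r_0=r_0(\Omega)$. A ball $B_r(x_0)$ with $r\le r_0$ is called \emph{admissible} if it is contained in $\Omega$ or if $x_0\in\partial\Omega$. After dilation, the sets $\Omega_r=\Omega\cap B_r(x_0)$ are uniformly bi-Lipschitz to a ball or a half ball. The Sobolev, Poincar\'e and trace inequalities therefore hold on them with uniform constants. In the rest of this section and in the next one, $C$ depends only on $\Omega$ and $p$.

If $B_r(x_0)\subset\Omega$, let $V$ be the space of constant vector fields. If $x_0\in\partial\Omega$, choose coordinates in which $x_0=0$ and $\Omega$ is locally $\{x_3>h(x_1,x_2)\}$, with $h\in C^{1,1}$ and $\nabla h(0)=0$. In this case let $V$ be spanned by
$$e_1=(1,0,\partial_1h),\qquad e_2=(0,1,\partial_2h).$$
In both cases the fields in $V$ are Lipschitz, divergence free, and tangent to $\partial\Omega\cap B_r(x_0)$.

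Fix a radial function $\xi\in C_c^\infty(B_1)$ with $0\le\xi\le1$ and $\xi=1$ on $B_{1/2}$, and put $\xi_r(x)=\xi((x-x_0)/r)$. Let $a(t)$ be the orthogonal projection of $u(t)$ onto $V$ in $L^2(\Omega,\xi_r^2dx)$. Let $w=u-a$, and let $\overline P(t)$ be the mean of $P(t)$ over $\Omega_r$. We write $\|\cdot\|_{s,r}$ for the averaged $L^s$ norm on $\Omega_r$.

\begin{lemma}\label{local}
For almost every $t$,
\begin{equation}\label{poinc}
\|\nabla a\|_{L^\infty(\Omega_r)}\le C\|u\|_{1,r},\qquad
\frac{\|w\|_{p,r}}{r}+\|\nabla w\|_{p,r}\le C\big(\|\nabla u\|_{p,r}+\|u\|_{p,r}\big).
\end{equation}
Moreover, if $\phi=\chi(t)\xi_r^2(x)$ with $\chi$ Lipschitz and compactly supported in $(0,T)$, then
\begin{multline}\label{locid}
\int\phi\,d\mu=\intq\Big(\tfrac{|w|^2}{2}(\phi_t+u\cdot\nabla\phi)-\phi\,w\cdot(u\cdot\nabla)a\Big)\\
+\intq\Big((P-\overline P)\,w\cdot\nabla\phi-Z:\nabla(\phi w)-\phi\,g\cdot w\Big).
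\end{multline}
\end{lemma}
\begin{proof}
The Gram matrix of the natural basis of $V$ is comparable to $r^3$ times the identity. So the coefficients of the projection of any field $f$ are bounded by $C\|f\|_{1,r}$. This gives the bounds on $\nabla a$ and $\nabla w$. It also shows that $\|w\|_{p,r}\le C\|u-a_0\|_{p,r}$ for every $a_0\in V$.

Let $\bar u$ be the mean of $u$ over $\Omega_r$. For an interior ball take $a_0=\bar u$ and apply Poincar\'e's inequality. For a boundary ball we have $|u_3|\le Cr|u|$ on $\partial\Omega\cap B_r(x_0)$, because $u\cdot\mathbf n=0$. The trace and Poincar\'e inequalities then give
$$|\bar u_3|\le Cr\big(\|\nabla u\|_{p,r}+\|u\|_{p,r}\big),$$
and the choice $a_0=\bar u_1e_1+\bar u_2e_2$ proves \eqref{poinc}.

Testing \eqref{mom2} with $\chi(t)\xi_r^2e$, for $e\in V$, shows that the coefficients of $a$ belong to $W^{1,3/2}(0,T)$. After a mollification in time, we may therefore take $\varphi=\phi a$ in \eqref{mom2}. Subtract the result from \eqref{mu3}, and add the identity
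$$
0=\intq\Big(\tfrac{|a|^2}{2}(\phi_t+u\cdot\nabla\phi)+\phi\,a\cdot\big(a_t+(u\cdot\nabla)a\big)\Big),
$$
which follows from \eqref{a1}. We obtain \eqref{locid} with $P$ in place of $P-\overline P$ and with the extra term $-\intq\phi\,w\cdot a_t$. This term is zero, since $a_t(t)\in V$ and $w(t)$ is orthogonal to $V$. Finally $\into w\cdot\nabla\phi\,dx=0$ for almost every $t$, so $\overline P(t)$ can be inserted.
\end{proof}

Define the integrable functions
$$
F_0=|\nabla u|^p+|u|^p,\qquad F=F_0+|u|^3+|Z|^{p'}+|g|^{p'}+|\nabla P|^{9/8},
$$
extended by zero outside $Q$. The next lemma says that on a small cylinder the convective terms are no larger than the viscous ones, so that $\mu$ is controlled by $F_0$.

\begin{lemma}\label{small}
Let $\lambda\ge1$, and let $\mathcal Q=Q_r^\lambda(z_0)$ have an admissible base and its time interval inside $(0,T)$. Suppose that
\begin{equation}\label{hyp}
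r\le\lambda^{-4/5},\qquad\int_{\mathcal Q}F\le\lambda^p|\mathcal Q|,
\end{equation}
and define $\sigma\in[0,1]$ by $\int_{\mathcal Q}F_0=\sigma^p\lambda^p|\mathcal Q|$. Then
$$
\mu\big(Q^\lambda_{r/2}(z_0)\big)\le C\sigma^{1/3}\lambda^p|\mathcal Q| .
$$
\end{lemma}
\begin{proof}
\emph{Step $1$.} Change of scale.\newline
Put $t=t_0+\tau s$ and $x=x_0+ry$, with $\tau=\lambda^{2-p}r^2$. Regard as functions of $(s,y)$
$$
W=\frac{w}{\lambda r},\quad b=\frac{\tau u}{r},\quad M=\frac{\nabla_xa}{\lambda},\quad
\hat P=\frac{P-\overline P}{\lambda^{p-1}},\quad \hat Z=\frac{Z}{\lambda^{p-1}},\quad \hat g=\frac{rg}{\lambda^{p-1}} .
$$
Let $\hat\mu$ be the image of $\mu$, divided by $\lambda^p\tau r^3$. For $\phi=\chi(s)\xi^2(y)$, identity \eqref{locid} becomes
\begin{align}
\int\phi\,d\hat\mu={}&\iint\tfrac{|W|^2}{2}(\phi_s+b\cdot\nabla\phi)\tag{A}\\
&-\iint\phi\,W\cdot Mb\tag{B}\\
&+\iint\hat P\,W\cdot\nabla\phi\tag{C}\\
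&-\iint\big(\hat Z:\nabla(\phi W)+\phi\,\hat g\cdot W\big).\tag{D}
\end{align}
Here integrals and norms are taken over the image of $\mathcal Q\cap Q$. From \eqref{hyp}, \eqref{poinc} and the embedding $W^{1,9/8}\subset L^{9/5}$ we get
\begin{equation}\label{norms}
\begin{gathered}
\|b\|_{L^3}\le Cr\lambda^{2-2p/3},\qquad\|\hat P\|_{L^{9/8}L^{9/5}}\le Cr\lambda^{1-p/9},\qquad\|\hat g\|_{L^{p'}}\le Cr,\\
\|\hat Z\|_{L^{p'}}\le C,\qquad\|M\|_{L^3}\le C\lambda^{p/3-1},\qquad\|W\|_{L^pW^{1,p}}\le C\sigma .
\end{gathered}
\end{equation}
Since $p\ge\frac95$, both $2-\frac{2p}{3}$ and $1-\frac p9$ are at most $\frac45$. Together with $p\le3$, this shows that the first five norms are bounded by $C$. Also $\|W\|_{L^{9/5}L^{9/2}}\le C\sigma$.

\emph{Step $2$.} Energy estimate.\newline
Fix $\chi_0\in C_c^\infty(-1,1)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-\frac14,\frac14]$. Put $\zeta=\chi_0(s)\xi(y)$ and
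$$X=\|\zeta W\|^2_{L^\infty L^2},$$
which is finite by \eqref{a1}. Take $\chi$ to be $\chi_0^2$ times a decreasing Lipschitz approximation of the indicator function of $(-\infty,s_1)$. The derivative of this last factor contributes $-\frac12\int\zeta^2|W|^2(s_1)\,dy$ to (A), for almost every $s_1$, and we move it to the left hand side.

The first derivatives of $\zeta^2$ are bounded by $C\zeta$. So, by \eqref{interp} and \eqref{norms}, what remains of (A) is at most
$$C(1+\|b\|_{L^3})\|\zeta^{1/2}W\|_{L^3}^2\le CX^{2/5}\sigma^{6/5}.$$
In the same way,
\begin{gather*}
|{\rm(B)}|\le\|\zeta^{1/2}W\|_{L^3}\|M\|_{L^3}\|b\|_{L^3}\le CX^{1/5}\sigma^{3/5},\\
|{\rm(C)}|\le C\|\hat P\|_{L^{9/8}L^{9/5}}\|\zeta W\|_{L^9L^{9/4}}\le CX^{2/5}\sigma^{1/5},\qquad|{\rm(D)}|\le C\sigma .
\end{gather*}
Take the supremum over $s_1$, use $\hat\mu\ge0$, and absorb the powers of $X$ by Young's inequality. Since $\sigma\le1$, we find
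\begin{equation}\label{X}
X+\int\zeta^2\,d\hat\mu\le C\sigma^{1/3}.
\end{equation}
As $\zeta=1$ on the image of $Q^\lambda_{r/2}(z_0)$, the lemma follows.
\end{proof}

\section{Concentration of the dissipation measure}\label{s6}

We begin by ruling out a density with respect to Lebesgue measure.

\begin{lemma}\label{sing}
The measure $\mu$ is singular with respect to Lebesgue measure.
\end{lemma}
\begin{proof}
Let $z_0\in Q$ be a Lebesgue point of $F$, of $\nabla u$ in the $L^p$ sense, of $Z$ in the $L^{p'}$ sense, and of the density of the absolutely continuous part of $\mu$. Fix $\lambda\ge1$ with $\lambda^p>F(z_0)$. For small $r$ the base of $Q^\lambda_r(z_0)$ lies in $\Omega$ and \eqref{hyp} holds. We let $r\to0$ in the identity of Step 1 above, with $\phi=\zeta^2$.

Here $M=0$. By \eqref{norms}, the functions $b$, $\hat P$ and $\hat g$ tend to zero in the norms appearing there. By \eqref{X} and \eqref{interp}, $\zeta^{1/2}W$ stays bounded in $L^3$, and $\zeta W$ stays bounded in $L^9L^{9/4}$. Therefore (B), (C) and the terms containing $b$ or $\hat g$ tend to zero.

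Next, $\hat Z$ converges in $L^{p'}$ to a constant matrix $Z_0$, and $\nabla W$ converges in $L^p$ to the constant matrix $G=\nabla u(z_0)/\lambda$. Both $W(s,\cdot)$ and $Gy$ have mean zero for the radial weight $\xi^2$, so $W\to Gy$ in $L^pW^{1,p}$. In view of the bound in $L^3$, also $\zeta^{1/2}W\to\zeta^{1/2}Gy$ in $L^2$. Hence
$$
\lim_{r\to0}\int\zeta^2\,d\hat\mu=\iint\Big(\tfrac12|Gy|^2\,\phi_s-Z_0:\nabla(\phi\,Gy)\Big)=0,
$$
because the integrand is a sum of derivatives of compactly supported functions. Thus $\mu(Q_{r/2}^\lambda(z_0))=o(r^5)$, and the density vanishes at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Fix $J$ and $\delta$, and a compact interval $J'\subset(0,T)$ which contains $J$ in its interior. Let $m$ be the restriction of $F\,dxdt+\mu$ to $J'\times\overline\Omega$, and let $m_0$ be its total mass. Choose a compact set $K_1\subset J\times\Omega$ with $\mu((J\times\Omega)\setminus K_1)\le\delta/2$, and put $K=K_1\cup(J\times\partial\Omega)$.

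\emph{Step $1$.} Stopping cylinders.\newline
Let $\lambda$ be large. By Lemma \ref{sing} and (d), for $\mu$-almost every $z\in K$ the set of $r\in(0,r_0]$ with
\begin{equation}\label{stop}
m(Q_r^\lambda(z))\ge\lambda^p|Q_r^\lambda|=c\lambda^2r^5
\end{equation}
is not empty. Let $R_z$ be its supremum, and choose $r_z\in(R_z/2,R_z]$ satisfying \eqref{stop}. Then
$$r_z\le Cm_0^{1/5}\lambda^{-2/5},\qquad\lambda^{2-p}r_z^2\le Cm_0^{2/5}\lambda^{6/5-p},$$
and both bounds tend to zero as $\lambda\to\infty$. So, for $\lambda$ large, every cylinder $Q^\lambda_{10r_z}(z)$ has an admissible base and its time interval inside $J'$. Since $10r_z>R_z$, inequality \eqref{stop} fails on this cylinder, and hence the second condition in \eqref{hyp} holds there.

By (a) we can select disjoint cylinders $Q_i=Q^\lambda_{r_i}(z_i)$, with $r_i=r_{z_i}$, such that the $Q^\lambda_{5r_i}(z_i)$ cover $\mu$-almost all of $K$. By \eqref{stop},
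\begin{equation}\label{sum}
\sum_i\lambda^p|Q_i|\le m_0 .
\end{equation}
We call $Q_i$ \emph{small} if $10r_i\le\lambda^{-4/5}$, and \emph{large} otherwise.

\emph{Step $2$.} The small cylinders carry little mass.\newline
If $Q_i$ is small, Lemma \ref{small} applies to $Q^\lambda_{10r_i}(z_i)$, with some $\sigma_i\le1$. It gives
$$\mu(Q^\lambda_{5r_i}(z_i))\le C\sigma_i^{1/3}\lambda^p|Q_i| .$$
Fix $\eta\in(0,1)$. If $\sigma_i>\eta$, then $Q_i$ is contained in a cylinder on which the mean of $F_0$ exceeds $(\eta\lambda)^p$. Since the $Q_i$ are disjoint, (b) and \eqref{sum} yield
$$
\sum_{Q_i\ \rm small}\mu(Q^\lambda_{5r_i}(z_i))\le C\eta^{1/3}m_0+C\eta^{-p}\int_{\{F_0>(\eta\lambda)^p/2\}}F_0 .
$$
If we first fix $\eta$ small, the right hand side is at most $\delta/2$ for all large $\lambda$.

\emph{Step $3$.} The large cylinders have little capacity.\newline
By \eqref{sum} there are only finitely many large cylinders. Let $U$ be the union of the corresponding $Q^\lambda_{5r_i}(z_i)$, and let $\psi$ be given by Lemma \ref{cut}. We have $r_i^{-2}\le100\lambda^{8/5}$, so that
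$$
\capa(U)+[\psi]\le C(1+\lambda^{p-2})\lambda^{8/5}\sum_i|Q_i|\le C\big(\lambda^{8/5-p}+\lambda^{-2/5}\big)m_0\le C\lambda^{-1/5}m_0 .
$$
This is at most $\delta$ for $\lambda$ large. By Step 2 and the choice of $K$, we also have $\mu((J\times\overline\Omega)\setminus U)\le\delta$. So $\psi_\delta=\psi$ satisfies \eqref{psid}.

Finally, let $U_j$ be the set obtained for $\delta=2^{-j}$ and for intervals $J_j$ increasing to $(0,T)$. The set $E=\bigcap_k\bigcup_{j\ge k}U_j$ has zero capacity by subadditivity. By the Borel--Cantelli lemma, $\mu$ is concentrated on $E$.
\end{proof}

\section{Proof of the entropy equality}\label{s7}

We first show that the error in the chain rule is dominated by $\mu$.

\begin{lemma}\label{chain}
Let $\beta\in C^2([0,\infty))$ be constant on $[k,\infty)$ for some $k$. Then
\begin{equation}\label{dom}
|\RR_\beta(\phi)|\le\|\beta'\|_{L^\infty}\int|\phi|\,d\mu\qquad\text{for all }\phi\in\TT .
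\end{equation}
\end{lemma}
\begin{proof}
Write $f=S:\nabla u\in L^1(Q)$ and $\mathcal J=\theta u+q\in L^1(Q)$. In this proof $C$ may also depend on $k$, $\beta$ and $\kappa^*$.

\emph{Step $1$.} Reduction to the interior.\newline
By a partition of unity we may assume that the spatial support of $\phi$ is small. Suppose that it lies in a chart where $\Omega=\{x_3>h(x')\}$, with $x'=(x_1,x_2)$. Pass to the variables $y=(x',x_3-h(x'))$, whose Jacobian is $1$. Replace each field $Y\in\{u,q\}$ by $(Y',Y_3-\nabla h\cdot Y')$. This preserves the products $Y\cdot\nabla\phi$ and $Y\cdot\nabla\theta$.

Now reflect across $\{y_3=0\}$. The third components of $u$ and $q$ are extended as odd functions, all other functions as even ones, and $\mu$ is replaced by the sum of $\mu$ and its mirror image. Test functions in \eqref{mu1} need not vanish on the boundary, and $u\cdot\mathbf n=0$. So the extended functions satisfy
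\begin{equation}\label{dist}
\theta_t+\dv\mathcal J=f+\mu,\qquad\dv u=0
\end{equation}
in the sense of distributions in a full neighbourhood. They also satisfy $u\in L^3$ and \eqref{a3}, with a larger $\kappa^*$, and nothing else is used below. For the even extension of $\phi$, both sides of \eqref{dom} are doubled. It is therefore enough to treat test functions with compact support in an open set where \eqref{dist} holds.

\emph{Step $2$.} Mollification.\newline
Let $\rho(x)=c\exp(-1/(1-|x|^2))$ be the standard mollifier on $B_1$. For every $\gamma\in(0,1)$ it satisfies $|\nabla\rho|\le C_\gamma\rho^{1-\gamma}$. A subscript $\ve$ denotes convolution in $x$ with $\rho_\ve=\ve^{-3}\rho(\cdot/\ve)$.

Mollify \eqref{dist} in $x$ at scale $\ve$ and also in $t$, and multiply by $\phi$ times $\beta'$ evaluated at the mollified temperature. Then remove the mollification in time. This is allowed because $\nabla\theta_\ve$ is bounded, as $\theta\in L^\infty L^1$. We obtain
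\begin{multline}\label{moll}
\Big|\iint\Big(\beta(\theta_\ve)\phi_t+\beta'(\theta_\ve)\big(\mathcal J_\ve\cdot\nabla\phi+f_\ve\phi\big)+\phi\,\beta''(\theta_\ve)\,\mathcal J_\ve\cdot\nabla\theta_\ve\Big)\Big|\\
\le\|\beta'\|_{L^\infty}\int|\phi|_\ve\,d\mu .
\end{multline}
As $\ve\to0$, the integrand on the left converges in measure. Its convergence in $L^1$ is clear except for the last term. For that term we claim that, on the set $\{\theta_\ve\le k\}$,
\begin{equation}\label{claim}
|\mathcal J_\ve|\,|\nabla\theta_\ve|\le C\big(1+U^3+G^2\big),
\end{equation}
where $U^3$ and $G^2$ are the means of $|u(t)|^3$ and of $|\nabla\theta^{4/9}(t)|^2$ over $B_\ve(x)$.

The right hand side of \eqref{claim} converges in $L^1_{\rm loc}$. So, granted the claim, Vitali's theorem lets us pass to the limit in \eqref{moll}. The function $\theta\beta'(\theta)-\beta(\theta)$ belongs to $L^2H^1$ and $\dv u=0$, whence
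$$
\iint\theta u\cdot\big(\beta'(\theta)\nabla\phi+\phi\,\beta''(\theta)\nabla\theta\big)=\iint\beta(\theta)\,u\cdot\nabla\phi .
$$
The limit of \eqref{moll} is therefore \eqref{dom}.

\emph{Step $3$.} Proof of \eqref{claim}.\newline
Fix $(t,x)$ with $\theta_\ve(t,x)\le k$. Put $v=\theta^{4/9}$ and $\Gamma=\ve G$, and write $\langle\cdot\rangle$ for the mean over $B_\ve(x)$. By Jensen's inequality, $v_\ve\le k^{4/9}$. The Sobolev--Poincar\'e inequality then gives
\begin{equation}\label{six}
\langle\theta^{8/3}\rangle=\langle v^6\rangle\le C(1+\Gamma)^6 .
\end{equation}
By H\"older's inequality,
$$(\theta^{3/2})_\ve\le\theta_\ve^{7/10}\big((\theta^{8/3})_\ve\big)^{3/10}\le C(1+\Gamma)^{9/5}.$$
It follows that
\begin{gather}
|(\theta u)_\ve|\le CU\big((\theta^{3/2})_\ve\big)^{2/3}\le CU(1+\Gamma)^{6/5},\label{c1}\\
|q_\ve|+|\nabla\theta_\ve|\le C\big(\theta^{5/9}|\nabla v|\big)_\ve\le CG\big((\theta^{3/2})_\ve\big)^{10/27}\le CG(1+\Gamma)^{2/3}.\label{c2}
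\end{gather}
We can also estimate $\nabla\theta_\ve$ by differentiating the kernel. Since $\theta\ge0$ and $|\nabla\rho|\le C\rho^{1-\gamma}$, H\"older's inequality gives $\ve|\nabla\theta_\ve|\le C\theta_\ve^{1-\gamma}\langle\theta\rangle^\gamma$. By \eqref{six}, $\langle\theta\rangle\le C(1+\Gamma)^{9/4}$. With $\gamma=\frac{8}{135}$ we get
\begin{equation}\label{c3}
|\nabla\theta_\ve|\le C\ve^{-1}(1+\Gamma)^{2/15}.
\end{equation}

If $\Gamma\le1$, then \eqref{c1} and \eqref{c2} give $|\mathcal J_\ve||\nabla\theta_\ve|\le C(U+G)G$. If $\Gamma>1$, we use \eqref{c3} for the second factor and find, for $\ve\le1$,
$$
|\mathcal J_\ve||\nabla\theta_\ve|\le C\ve^{-1}\big(U\Gamma^{4/3}+G\Gamma^{4/5}\big)\le C\big(UG^{4/3}+G^2\big).
$$
In both cases \eqref{claim} follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta$ be as in Lemma \ref{chain}, and let $\phi\in\TT$ be supported in $J\times\overline\Omega$. Take $\psi_\delta$ from Theorem \ref{conc}. Following \cite[Section 7]{pe}, we split
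$$
\RR_\beta(\phi)=\RR_\beta(\phi\psi_\delta)+\RR_\beta(\phi(1-\psi_\delta)).
$$

\emph{Step $1$.} Close to the singular set.\newline
By \eqref{psid}, as $\delta\to0$, we have $(\phi\psi_\delta)_t\to0$ in $L^1(Q)$ and $\nabla(\phi\psi_\delta)\to0$ in $L^2(Q)$. Also $\phi\psi_\delta\to0$ boundedly and in measure. In \eqref{defR} these three functions are multiplied by fixed functions in $L^\infty(Q)$, $L^2(Q)$ and $L^1(Q)$ respectively. Hence $\RR_\beta(\phi\psi_\delta)\to0$.

\emph{Step $2$.} Away from the singular set.\newline
By Lemma \ref{chain} and \eqref{psid},
$$
|\RR_\beta(\phi(1-\psi_\delta))|\le\|\beta'\|_{L^\infty}\|\phi\|_{L^\infty}\,\delta .
$$
Together with Step 1, this gives $\RR_\beta(\phi)=0$. The identity extends to $\beta\in W^{2,\infty}$ by mollifying $\beta$, since $\nabla\theta=0$ almost everywhere on the preimage under $\theta$ of a null set.

\emph{Step $3$.} Removing the truncation.\newline
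Let $H_n(s)$ be equal to $1$ for $s\le n$, to $2-s/n$ for $n<s<2n$, and to $0$ for $s\ge2n$.

First take $\beta_n(s)=\int_0^sH_n$. The term of \eqref{defR} containing $\beta_n''$ equals
$$\frac1n\int_{\{n<\theta<2n\}}\phi\,q\cdot\nabla\theta .$$
By dominated convergence and \eqref{mu1}, the sum of the other terms tends to $\int\phi\,d\mu$. Since $\RR_{\beta_n}(\phi)=0$, this proves \eqref{rec}.

Next take $n>\theta_*$, and define $\beta_n$ on $[\theta_*,\infty)$ by $\beta_n(\theta_*)=\log\theta_*$ and $\beta_n'(s)=H_n(s)/s$. Then $\beta_n=\log$ on $[\theta_*,n]$, and
$$|\beta_n(s)|\le C+|\log s|,\qquad|\beta_n'(s)|\le1/s,\qquad|\beta_n''(s)|\le C/s^2,$$
with $C$ independent of $n$. We know that $\nabla\log\theta\in L^2(Q)$ and that $u\log\theta$ is integrable. So dominated convergence in $\RR_{\beta_n}(\phi)=0$ gives \eqref{EE}.
\end{proof}

\begin{remark}\label{interior}
Suppose that \eqref{mom}--\eqref{ineq} are known only for test functions with compact support in $Q$, and that $\pi\in L^{3/2}_{\rm loc}(Q)$. Then Theorem \ref{main} still holds for such test functions, whatever the boundary conditions are. Indeed, the only global step is Lemma \ref{split}. On a ball $B\Subset\Omega$ we replace it by the choice
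$$\pi_1=\Delta^{-1}\dv\dv(S\chi_B)\in L^{p'},\qquad P=\pi-\pi_1,\qquad Z=S-\pi_1I,\qquad g=0.$$
Then $\Delta P=-\dv((u\cdot\nabla)u)$ in $B$, and the interior Calder\'on--Zygmund estimate gives $\nabla P\in L^{9/8}_{\rm loc}$.
\end{remark}

\section{Convergence of truncates and a criterion for the energy equality}\label{s8}

\subsection{Strong convergence of truncates}
For approximations of the three-dimensional Navier--Stokes equations, $Du$ is not known to converge strongly in $L^2$. Theorem \ref{main} shows that it does converge once it is divided by $\sqrt\theta$. Let $T_k(s)=\min(s,k)$.

\begin{corollary}\label{strong}
Consider a suitable weak solution with $p=2$ which obeys \eqref{newt}, with $\nu$ and $\kappa$ as in Remark \ref{exist}. Let $u^j\rightharpoonup u$ in $L^2H^1$ and $\theta^j\to\theta$ in $L^1(Q)$, where $\theta^j\ge\theta_*$ and $\log\theta^j\in L^2H^1$. Assume that
\begin{equation}\label{approx}
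\intq\chi\Big(\frac{2\nu(\theta^j)|Du^j|^2}{\theta^j}+\kappa(\theta^j)|\nabla\log\theta^j|^2\Big)\le-\intq\chi'\log\theta^j
\end{equation}
for every nonnegative $\chi\in C_c^\infty(0,T)$. Then, for every compact interval $J\subset(0,T)$ and every $k>0$,
$$
\frac{Du^j}{\sqrt{\theta^j}}\to\frac{Du}{\sqrt\theta},\qquad\nabla\log\theta^j\to\nabla\log\theta,\qquad\nabla T_k(\theta^j)\to\nabla T_k(\theta)
$$
strongly in $L^2(J\times\Omega)$.
\end{corollary}
\begin{proof}
We have $\log\theta^j\to\log\theta$ in $L^1(Q)$. By \eqref{approx}, the gradients converge weakly in $L^2$, locally in time. The coefficients in \eqref{approx} are bounded and converge in measure. Hence
$$
\sqrt\chi\,\Big(\sqrt{2\nu(\theta^j)/\theta^j}\,Du^j,\ \sqrt{\kappa(\theta^j)}\,\nabla\log\theta^j\Big)
$$
converges weakly in $L^2(Q)$ to the same expression built from $(u,\theta)$. By \eqref{approx} and by \eqref{EE} with $\phi=\chi$, the upper limit of the norms does not exceed the norm of the limit. So the convergence is strong, which gives the first two assertions. The third follows, because $\nabla T_k(\theta^j)$ equals $\theta^j\nabla\log\theta^j$ on $\{\theta^j<k\}$ and zero elsewhere, while $\nabla\theta=0$ almost everywhere on $\{\theta=k\}$.
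\end{proof}

\subsection{Anomalous dissipation requires unbounded temperature}
In \cite{pe} the reconstruction of the singular part of the datum leads to an inverse maximum principle. Its counterpart here is a condition on the temperature alone which forces the kinetic energy equality.

\begin{corollary}\label{energy}
Consider a suitable weak solution, and let $\mathcal O$ be a relatively open subset of $(0,T)\times\overline\Omega$. If $\theta$ is bounded on $\mathcal O$, or more generally if $|\nabla\theta|^2/\theta\in L^1(\mathcal O)$, then $\mu(\mathcal O)=0$. In particular, if $\nabla\sqrt\theta\in L^2(Q)$, then for almost all $t_1<t_2$
$$
\frac12\into|u(t_2)|^2+\int_{t_1}^{t_2}\!\!\into S:\nabla u+\alpha\int_{t_1}^{t_2}\!\!\int_{\partial\Omega}|u|^2=\frac12\into|u(t_1)|^2 .
$$
\end{corollary}
\begin{proof}
If $\phi\in\TT$ is supported in $\mathcal O$, the $n$-th term of the sequence in \eqref{rec} is bounded by
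$$2\kappa^*\|\phi\|_{L^\infty}\int_{\mathcal O\cap\{\theta>n\}}\frac{|\nabla\theta|^2}{\theta},$$
which tends to zero. So $\mu(\mathcal O)=0$. The last assertion is \eqref{mu2} with $\mu=0$ and $\phi$ depending only on $t$.
\end{proof}

\begin{remark}
We do not know whether $\mu$ can be different from zero for a fluid obeying \eqref{newt}. By Theorem \ref{main}, if it can, the heat it releases enters at infinite temperature, and all the entropy that this heat generates is accounted for by the conduction term in \eqref{EE}.
\end{remark}

\end{document}
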